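\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hscale=0.7,vscale=0.74]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\rd{\mathrm{d}}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks

\title[Spectrum of continued fraction operators]{Continued fraction transfer
  operators: alternation of the eigenvalues and modal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

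\begin{document}

\begin{abstract}
  We prove that the eigenvalues of the continued fraction transfer operator are
  simple, alternate in sign, and decrease strictly in modulus, for every set of
  integer digits and every positive parameter at which the operator converges.
  The result covers the maps $\{p/x\}$ and proves a conjecture of Sun. For
  Mayer's operator at any complex parameter other than a pole, we obtain three
  terms of the asymptotic expansion of the eigenvalues, and we show that the root
  functions form a Riesz basis of a Hardy space. At the classical parameter this
  confirms a formula stated without proof by Alkauskas.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a set of real numbers, called \emph{digits}, which has a smallest
element $a\geq1$ and whose distinct elements differ by at least $1/a$. Every
non-empty set of positive integers qualifies. We study the operators
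\begin{equation}\label{eq:L}
  (\cL f)(z)=\sum_{b\in\cA}\frac1{(b+z)^{2s}}\,f\Bigl(\frac1{b+z}\Bigr),
\end{equation}
acting on holomorphic functions (the spaces are described in the next section).
We write $\xi=(\sqrt{a^2+4}-a)/2$ for the positive fixed point of
$z\mapsto1/(a+z)$.

For $\cA=\NN$ this is Mayer's operator \cite{mayer90}. It continues
meromorphically in $s$, and $\det(1-\cL^2)$ is the Selberg zeta function of the
modular group \cite{mayer91}. At $s=1$ it is the Gauss--Kuzmin--Wirsing operator,
and at $s=2$ it governs Gaussian lattice reduction \cite{dfv}. Subsets of $\NN$
correspond to continued fraction Cantor sets \cite{hensley}. The set
$\cA_p=\{k/\sqrt p: k\geq p\}$, with $s=1$, gives after rescaling the
Perron--Frobenius operator of the map $x\mapsto\{p/x\}$.

Consider first $\cA=\NN$ and $s=1$. Wirsing \cite{wirsing} showed that the second
eigenvalue is simple and negative, and Babenko \cite{babenko} that the spectrum
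is real. Numerical work led to three conjectures: the eigenvalues are simple with
distinct moduli \cite{babenkoyurev}, their signs alternate \cite{mayerroep}, and
consecutive ratios tend to $-\xi^2$ \cite{macleod,flajoletvallee}. Nisoli
\cite{nisoli} certified the first fifty eigenvalues. Alkauskas, in the 2026
version of \cite{alkauskas}, proves the three conjectures and obtains a two-term
asymptotic formula. He also states, without proof, the value of the third term.

Much less is known for other parameters and digits. Mayer \cite{mayer90} proved
that the spectrum is real for $\cA=\NN$ and $s>\frac12$, and the dominant and
subdominant eigenvalues have been studied in detail (see \cite{vallee,hensley}).
To our knowledge the three questions have remained open beyond that. For $\cA_p$,
Sun \cite{sun} treated the second eigenvalue and conjectured that the eigenvalues
are asymptotic to those of the first branch of \eqref{eq:L}. We answer the three
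questions for all digit sets and all positive parameters.

\begin{theo}[Alternation of the eigenvalues]\label{thm:real}
  Let $s>0$ with $\sum_{b\in\cA}b^{-2s}<\infty$. The non-zero eigenvalues of
  $\cL$ are real and algebraically simple, and they form a sequence
  \begin{equation}\label{eq:alt}
    \lambda_0>-\lambda_1>\lambda_2>-\lambda_3>\dots>0.
  \end{equation}
  For every $n\geq3$,
  \begin{equation}\label{eq:enclosure}
    1\leq\frac{(-1)^n\lambda_n}{\xi^{2s+2n}}
    <\min\Bigl(\xi^{-2},\ 1+\frac{2a\sqrt{a^2+4}}{\sqrt n}\Bigr).
  \end{equation}
\end{theo}

The bounds depend neither on $s$ nor on the digits other than $a$. They give
$\lambda_n\sim(-1)^n\xi^{2s+2n}$, which for $\cA_p$ and $s=1$ is Sun's
conjecture. The proof uses no machine computation and none of the results of
\cite{alkauskas}.

For complex $s$ there is no self-adjoint model, and it is not clear a priori that
the eigenfunctions span a dense subspace. Our second result applies in
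particular on the lines $\Re s=\frac12$ and $\Re s=\frac14$, where the Selberg
zeta function sees Maass forms and Riemann zeros. By \emph{root function} we mean
an eigenfunction or a generalized eigenfunction.

\begin{theo}[Modal expansion at a complex parameter]\label{thm:complex}
  Let $\cA=\{a,a+\delta,a+2\delta,\dots\}$ and let $s\in\CC$, with
  $2s\notin\{1,0,-1,\dots\}$. List the non-zero eigenvalues
  $\lambda_0,\lambda_1,\dots$ of the meromorphically continued operator $\cL$ by
  non-increasing modulus, with algebraic multiplicities. Then
  \begin{equation}\label{eq:asymp}
    \lambda_n=(-1)^n\xi^{2s+2n}
    \exp\Bigl(\frac{\mathsf C}{\sqrt n}+\frac{\frac34-s}{n}+O(n^{-3/2})\Bigr),
    \quad \mathsf C=\frac{\zeta(\frac32)(a^2+4)^{1/4}}{2\sqrt{\pi\delta}}.
  \end{equation}
  In particular all but finitely many eigenvalues are simple. Each of the Hardy
  spaces $\cH_R$, $\xi^2<R<1$, defined below, has a Riesz basis made of root
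  functions of $\cL$.
\end{theo}

For $\cA=\NN$ and $s=1$, the exponential in \eqref{eq:asymp} is
\begin{equation}
  1+\frac{5^{1/4}\zeta(\frac32)}{2\sqrt{\pi n}}
  +\Bigl(\frac{\sqrt5\,\zeta(\frac32)^2}{8\pi}-\frac14\Bigr)\frac1n+O(n^{-3/2}).
\end{equation}
The first two terms are Alkauskas's theorem, and the third is the one he
predicted. (His numbering starts at $1$, which does not affect these terms.)

The plan comes from Burnol's work \cite{burnol} on harmonic sums with digit
constraints. His operator is a sum over infinitely many \emph{affine} branches.
He shows that its high modes concentrate at the fixed point of the least
contracting branch. On any disk centered there and containing the unit interval,
the eigenfunctions are then so close to the monomials that they form a Riesz
basis. We carry this over to M\"obius branches. Two features of the affine case
are lost: the operator is not triangular, and the distance to the monomials is
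only bounded by $O(n^{-1/2})$, which is not summable.

The coordinate which linearizes the first branch was used for $s=1$ by Alkauskas.
The self-adjoint model of Part~1 is that of Babenko and Mayer, written in a
Laguerre basis (compare \cite{bgi}), and our treatment of the first three
eigenvalues adapts Wirsing's argument. The main new step of Part~1 is a
comparison with a Jacobi matrix. Part~2 proves Theorem~\ref{thm:complex} by
solving a half-line problem on Taylor coefficients, and then applying a
Wiener--Hopf factorization of the kind familiar from random walks \cite{spitzer}.

\tableofcontents

\section{Notation and preliminaries}\label{sec:notation}

We set
\begin{equation}
  \nu=2s-1,\quad \pi_j=\frac{(2s)_j}{j!},\quad q=\xi^2,\quad
  \sigma=\xi+\xi^{-1},\quad \kappa=a\sigma=\frac{1-q^2}{q},
\end{equation}
where $(2s)_j$ is the rising factorial. Note that $\sigma=\sqrt{a^2+4}$. As
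$a\geq1$, we have $q<0.382$ and $\kappa\geq\sqrt5$.

We use two further variables, and attach to $f$ a function $g$:
\begin{equation}
  x=\frac{z+\xi^{-1}}{\sigma},\qquad
  w=1-\frac1x=\frac{z-\xi}{z+\xi^{-1}},\qquad g(w)=x^{2s}f(z).
\end{equation}
The disk $|w|<1$ is the half-plane $\Re x>\frac12$, or $\Re z>-a/2$. The interval
$I=[0,1/a]$, which every branch maps into itself, becomes $[-q,q^2]$. A power
series $g=\sum_{j\geq0} g_jw^j$ is identified with its sequence of coefficients.
We let $\cH_R$ be the Hardy space of the disk $|w|<R$, with orthonormal basis
$e_j=(w/R)^j$, and we write $f\in\cH_R$ when $g\in\cH_R$. The condition $R>q$
says that the disk contains $I$.

The translation $x\mapsto x+u$ of the argument of $f$ acts on $g$ by
\begin{equation}\label{eq:T}
  (T^ug)(w)=\frac{g(\beta_u(w))}{(1+u(1-w))^{2s}},\qquad
  \beta_u(w)=1-\frac{1-w}{1+u(1-w)}.
\end{equation}
Using $a+\xi=\xi^{-1}$, one checks that the term $b=a$ of \eqref{eq:L} acts by
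$g(w)\mapsto\xi^{2s}g(-qw)$. The other terms are translates of this one, so
\begin{equation}\label{eq:MD}
  \cL=\xi^{2s}MD,\qquad (Dg)_j=(-q)^jg_j,\qquad M=\sum_{b\in\cA}T^{(b-a)/\sigma}.
\end{equation}

Let $q<R<1<R'$. If $\sum b^{-2\Re s}<\infty$, then $M$ is bounded from $\cH_{R'}$
to $\cH_R$. Suppose that $\cA$ is an arithmetic progression with difference
$\delta$, and put $u=\delta/\sigma$. For $h\in\cH_{R'}$, the function
$x^{-2s}h(w)$ is a finite combination of powers $x^{-2s-l}$, $l\geq0$, plus a
remainder which is $O(|x|^{-2})$. Summing the translates of these powers as
Hurwitz zeta functions $u^{-2s-l}\zeta(2s+l,x/u)$ defines the meromorphic
continuation of $M:\cH_{R'}\to\cH_R$. Its poles lie at $2s\in\{1,0,-1,\dots\}$.
This formula also shows that $Mh$ has polynomial growth in $x$ on the strip
$1\leq\Re x\leq1+u$.

In all cases $\cL$ is compact on $\cH_R$, because $D:\cH_R\to\cH_{R'}$ is compact
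for $R'<R/q$. The functions in its range are holomorphic on a half-plane slightly
larger than $\Re z>-a/2$. So the non-zero eigenvalues and their root functions do
not depend on $R$. For $\cA=\NN$ they are also those on Mayer's disk algebra of
$|z-1|<\frac32$, since $|w|\leq q$ is the disk $|z-1|\leq1$.

We write $\mu_n=\xi^{-2s}\lambda_n$ for the eigenvalues of $MD$. The letters
$C,c$ denote positive constants which may change from line to line and never
depend on the indices.

\section{Almost diagonal perturbations}

The following standard argument plays the role that summable triangular
perturbations have in \cite{burnol}. It also identifies the rank of each
eigenvalue in the ordered list.

\begin{prop}\label{prop:riesz}
  Let $L$ be a compact operator with dense range on a Hilbert space with
  orthonormal basis $(e_j)_{j\geq0}$. Suppose that for all large $n$ it has an
  eigenvector $f_n=e_n+\sum_{j\neq n}p_{jn}e_j$ with eigenvalue $\mu_n'\neq0$,
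  where
  \begin{equation}
    |\mu'_{n+1}|<|\mu'_n|,\qquad |p_{jn}|\leq\ve_n\vartheta^{|j-n|},\qquad
    \ve_n\to0,\quad 0<\vartheta<1.
  \end{equation}
  List the non-zero eigenvalues by non-increasing modulus, with algebraic
  multiplicities, starting at index $0$. Then the term of index $n$ is $\mu'_n$
  for all large $n$. Moreover the space has a Riesz basis of root vectors of $L$.
\end{prop}
\begin{proof}
  Put $Se_n=e_n$ for $n<n_0$ and $Se_n=f_n$ for $n\geq n_0$. If $n_0$ is large,
  the absolute row and column sums of $S-1$ are at most $\frac12$. By Schur's
  test $S$ is bounded and invertible. The closed span of the $f_n$, $n\geq n_0$,
  is therefore an invariant subspace of codimension $n_0$, on which $L$ is
  similar to a diagonal operator. The operator induced on the quotient has dense
  range, so it is invertible. Thus the non-zero eigenvalues of $L$ are the
  $\mu'_n$, $n\geq n_0$, and exactly $n_0$ others. As $\mu'_n\to0$, the first
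  claim follows.

  For $n_1$ large, the spectral projection associated with the first $n_1$
  eigenvalues has rank $n_1$. Its kernel contains the closed span of the $f_n$,
  $n\geq n_1$, which has codimension $n_1$, so the two coincide. A Jordan basis
  of its range completes $(f_n)_{n\geq n_1}$ to a Riesz basis.
\end{proof}

\part{Real parameter: simplicity and alternation}

In this Part $s>0$ and $\sum b^{-2s}<\infty$, so $\nu>-1$. Quadratic forms are
taken on real vectors.

\section{Laguerre polynomials and the self-adjoint model}\label{sec:laguerre}

Let $\rd\gamma=t^{\nu}e^{-t}\rd t/\Gamma(2s)$ on $(0,\infty)$, and let $L_j$ be
the Laguerre polynomials of parameter $\nu$. We recall from
\cite[Ch.~V]{szego} that the $\ell_j=L_j/\sqrt{\pi_j}$ are an orthonormal basis
of $L^2(\gamma)$, and that
\begin{equation}\label{eq:gf}
  \sum_{j\geq0}L_j(t)w^j=(1-w)^{-2s}e^{-tw/(1-w)}.
\end{equation}
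For a polynomial $y=\sum y_j\ell_j$, the three-term recurrence gives
\begin{equation}\label{eq:energy}
  \int ty^2\,\rd\gamma=\cE_\nu(y):=
  \sum_{j\geq1}\bigl(\sqrt{j+\nu}\,y_{j-1}-\sqrt j\,y_j\bigr)^2.
\end{equation}
Polynomials are dense in $L^2((1+t)\gamma)$, so this extends to that space.

By \eqref{eq:gf}, for $\varphi\in L^2(\gamma)$,
\begin{equation}\label{eq:laplace}
  \sum_{j\geq0}\la L_j,\varphi\ra w^j
  =\frac{x^{2s}}{\Gamma(2s)}\int_0^\infty\varphi(t)e^{-tx}t^\nu\,\rd t.
\end{equation}
This transform sends $L_k$ to $\pi_kw^k$, and turns multiplication by $e^{-ut}$
into $T^u$. So $M$ corresponds to multiplication by
$m(t)=\sum_{b\in\cA}e^{-(b-a)t/\sigma}$. The spacing of the digits gives
\begin{equation}\label{eq:m}
  1\leq m(t)\leq\frac1{1-e^{-t/\kappa}}<1+\frac\kappa t.
\end{equation}
Also $\int m\,\rd\gamma=\sum_b(1+(b-a)/\sigma)^{-2s}<\infty$.

Let $f_j=\sqrt m\,\ell_j$. For each $\rho>1$, Cauchy's estimate in \eqref{eq:gf}
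gives $\ell_j=O(\rho^j)$ uniformly on $[0,1]$. As $m$ is bounded on
$[1,\infty)$, we get $\|f_j\|=O(\rho^j)$. Hence the maps
\begin{equation}
  B_1g=\sum_k\frac{(-q)^kg_k}{\sqrt{\pi_k}}f_k,\qquad
  B_2\varphi=\sum_j\sqrt{\pi_j}\,\la f_j,\varphi\ra w^j
\end{equation}
are bounded from $\cH_R$ to $L^2(\gamma)$ and back. Testing on monomials gives
$B_2B_1=MD$, while
\begin{equation}
  K\varphi:=B_1B_2\varphi=\sum_j(-q)^j\la f_j,\varphi\ra f_j
\end{equation}
is compact and self-adjoint. The two products have the same non-zero eigenvalues
with the same Jordan structure. These eigenvalues are therefore real and
semisimple.

Until the end of this Part, we label the positive ones
$\mu_0\geq\mu_2\geq\cdots$ and the negative ones $\mu_1\leq\mu_3\leq\cdots$, with
multiplicities. So $|\mu_n|$ is the $(\lfloor n/2\rfloor+1)$-th largest
eigenvalue of $(-1)^nK$.

Let $v$ be in the span of $\ell_n,\ell_{n-2},\ell_{n-4},\dots$, and let
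$\varphi=v/\sqrt m$. Then
$(-1)^n\la\varphi,K\varphi\ra\geq q^n\|v\|^2\geq q^n\|\varphi\|^2$. By the
min-max principle every $\mu_n$ exists, and
\begin{equation}\label{eq:lower}
  |\mu_n|\geq q^n\qquad(n\geq0).
\end{equation}

\section{Comparison with a Jacobi matrix}

Upper bounds are harder, because $M-1$ is not small. We replace $m$ by the
majorant in \eqref{eq:m}. In the manner of the Birman--Schwinger principle, this
reduces the question to the positivity of a tridiagonal form.

\begin{prop}\label{prop:jacobi}
  Let $n\geq1$ and $q^n<\Lambda\leq q^{n-1}$. Put
  \begin{equation}
    \ve_j=\frac{(-1)^{n-j}q^j}{\Lambda},\qquad W_j=\frac{\ve_j}{1-\ve_j}.
  \end{equation}
  Suppose that every finitely supported real sequence $y$ satisfies
  \begin{equation}\label{eq:goal}
    \cE_\nu(y)-\kappa\sum_{j\geq0}W_jy_j^2\geq0.
  \end{equation}
  Then $|\mu_n|<\Lambda$.
\end{prop}
\begin{proof}
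  No $\ve_j$ equals $1$ and $(W_j)$ is bounded, so \eqref{eq:goal} extends to
  $L^2((1+t)\gamma)$. Take $\varphi\in L^2(\gamma)$ such that
  $v=\sqrt m\,\varphi\in L^2(\gamma)$, and put $y=\kappa v/(t+\kappa)$. Let
  $v_j,y_j$ be the coefficients of $v,y$ in the basis $(\ell_j)$. Then
  \begin{equation}
    \int\frac{tm}{t+\kappa}\varphi^2\,\rd\gamma
    =\sum_j(v_j-y_j)^2+\kappa^{-1}\cE_\nu(y).
  \end{equation}
  On the other hand $(-1)^n\la\varphi,K\varphi\ra=\Lambda\sum\ve_jv_j^2$, and
  \begin{equation}
    \ve_jv_j^2-(v_j-y_j)^2=W_jy_j^2+(\ve_j-1)F_j(\varphi)^2,\qquad
    F_j(\varphi)=v_j+\frac{y_j}{\ve_j-1}.
  \end{equation}
  Summing over $j$ and using \eqref{eq:goal}, we obtain
  \begin{equation}\label{eq:formbound}
    \frac{(-1)^n}{\Lambda}\la\varphi,K\varphi\ra\leq
    \int\frac{tm}{t+\kappa}\varphi^2\,\rd\gamma
    +\sum_{j:\,\ve_j>1}(\ve_j-1)F_j(\varphi)^2.
  \end{equation}
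  Each $F_j$ is a bounded linear form, because $f_j\in L^2(\gamma)$. By density,
  \eqref{eq:formbound} holds on all of $L^2(\gamma)$.

  The last sum runs over the $\lfloor n/2\rfloor$ indices $n-2,n-4,\dots$. It
  therefore vanishes at some unit vector $\varphi$ in the span of orthonormal
  eigenvectors for $\mu_n,\mu_{n-2},\dots$. For this vector the left-hand side is
  at least $|\mu_n|/\Lambda$, and the integral is less than $1$ by \eqref{eq:m}.
\end{proof}

\section{Positivity of the Jacobi form}

\begin{prop}\label{prop:positivity}
  Let $n\geq3$. Inequality \eqref{eq:goal} holds for $\Lambda=q^{n-1}$. It also
  holds for $\Lambda=q^n(1+2\kappa/\sqrt n)$ whenever this is at most $q^{n-1}$.
\end{prop}
\begin{proof}
  If $\nu>0$, expanding \eqref{eq:energy} and using
  $2\sqrt{j(j+\nu)}\leq2j+\nu$ gives
  \begin{equation}
    \cE_\nu(y)\geq\cE_0(|y|)+\nu\Bigl(\sum_{j\geq0}y_j^2
    -\sum_{j\geq1}|y_{j-1}y_j|\Bigr)\geq\cE_0(|y|).
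  \end{equation}
  So we may assume $-1<\nu\leq0$. Let $Q_j$ be the $j$-th square in
  \eqref{eq:energy}. For $k\geq0$, minimizing over one variable gives
  \begin{align}
    Q_j+ky_{j-1}^2&\geq\frac{jk}{j+\nu+k}\,y_j^2\geq\frac{jk}{j+k}\,y_j^2,
    \label{eq:up}\\
    Q_j+ky_j^2&\geq\frac{(j+\nu)k}{j+k}\,y_{j-1}^2\geq\frac{(j-1)k}{j+k}\,y_{j-1}^2.
    \label{eq:down}
  \end{align}
  The last coefficient in each line increases with $j$ and with $k$. The negative
  terms in \eqref{eq:goal} are those of index $n,n+2,n+4,\dots$. We move
  positive terms to these indices by \eqref{eq:up} and \eqref{eq:down}, using
  each $Q_j$ at most once.

  \emph{First case: $\Lambda=q^{n-1}$.} Here
  \begin{equation}
    -\kappa W_{n-2}=1+q^{-1}>3.6,\qquad -\kappa W_{n-1}=\kappa/2>1.1,\qquad
    \kappa W_n=1+q.
  \end{equation}
  By \eqref{eq:up} with $j=n-1\geq2$, the coefficient available for $y_{n-1}^2$
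  is at least $1.1+7.2/5.6>2.38$. By \eqref{eq:up} with $j=n\geq3$, this yields
  a coefficient at least $7.14/5.38>1.32$ for $y_n^2$.

  For $i\geq1$ put
  \begin{equation}
    \alpha_i=-\kappa W_{n+2i-1}=\frac{\kappa q^{2i}}{1+q^{2i}},\qquad
    \alpha'_i=\kappa W_{n+2i}=\frac{\kappa q^{2i+1}}{1-q^{2i+1}}.
  \end{equation}
  From $q<0.382$ we get
  \begin{equation}
    \alpha_i\leq\alpha_1=q\,\frac{1-q^2}{1+q^2}\in[0.7q,\,0.4],\qquad
    \frac{\alpha_i'}{\alpha_i}\leq\frac{q(1+q^2)}{1-q^3}<0.47.
  \end{equation}
  Inequality \eqref{eq:up} with $j=n+2i\geq5$ and $k=\alpha_i/2$ yields a
  coefficient at least $5\alpha_i/10.4>\alpha'_i$ for $y_{n+2i}^2$. This absorbs
  all negative terms beyond the index $n$. Half of $\alpha_1$ is still unused.
  By \eqref{eq:down} with $j=n+1\geq4$, it yields a further coefficient at least
  $(3/4.2)(0.35q)=q/4$ for $y_n^2$. Finally $1.32+q/4>1+q$.

  \emph{Second case: $\Lambda=q^n(1+2\kappa/\sqrt n)\leq q^{n-1}$.} Now
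  $\kappa W_n=\sqrt n/2$. For $j<n$ we have $|\ve_j|\geq1$, hence
  $-\kappa W_j\geq\kappa/2\geq1$. If $k=1+\frac12\sqrt{j-1}$, then
  $k\geq\frac12(\sqrt j+1)$, which implies $jk/(j+k)\geq\frac12\sqrt j$.
  Induction with \eqref{eq:up} therefore gives
  \begin{equation}
    \sum_{j=1}^n(Q_j+y_{j-1}^2)\geq\tfrac12\sqrt n\,y_n^2.
  \end{equation}
  This absorbs the term of index $n$. For $i\geq1$ put
  $\ve=|\ve_{n+2i-1}|\leq q$ and $\alpha=-\kappa W_{n+2i-1}$. Then
  $\alpha\leq\kappa q\leq1$, and
  \begin{equation}
    \kappa W_{n+2i}=\frac{q(1+\ve)}{1-q\ve}\,\alpha\leq\frac q{1-q}\,\alpha
    <\frac23\,\alpha.
  \end{equation}
  So \eqref{eq:up} with $j=n+2i$ and $k=\alpha$ absorbs the term of index $n+2i$.
\end{proof}

\section{The first three modes}

The bounds obtained so far do not separate $|\mu_0|$, $|\mu_1|$ and $|\mu_2|$.
For these we use positivity twice, first for functions and then, following
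Wirsing \cite{wirsing}, for derivatives. In this section $\cA$ has at least two
elements, and $\phi_b(z)=1/(b+z)$.

\begin{prop}\label{prop:perron}
  Let $V$ be a linear operator on a real vector space of functions analytic on
  $I$, containing the constant $1$. Suppose that whenever $g\geq0$ we have
  $Vg\geq0$, and that $(Vg)(z)=0$ then forces $g(\phi_b(z))=0$ for all
  $b\in\cA$. Suppose also that for some $\rho>0$, pointwise on $I$,
  \begin{equation}\label{eq:iterates}
    \rho^{-k}V^k1=g_++(-1)^kg_-+o(1),\qquad Vg_\pm=\pm\rho g_\pm.
  \end{equation}
  If $g\neq0$ and $Vg=\pm\rho g$, then $g_+>0$ on $I$ and $g$ is a multiple of
  $g_+$. In particular $-\rho$ is not an eigenvalue.
\end{prop}
\begin{proof}
  Let $h\geq0$ satisfy $V^2h=\rho^2h$ and have a zero in $I$. Its zero set is
  stable under each $\phi_b\circ\phi_b$. If it were finite, it would be permuted
  by that map, and so would reduce to the fixed point of $\phi_b$. This cannot
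  hold for two digits. By analyticity, $h=0$.

  From $|g|\leq C$ we get $\rho^k|g|\leq CV^k1$. Letting $k\to\infty$ along even
  and odd values and averaging gives $|g|\leq Cg_+$. So $g_+$ is non-negative and
  non-zero, and thus positive by the first paragraph. Applying that paragraph to
  $h=\max_I(g/g_+)\,g_+-g$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:three}
  One has $\mu_0>|\mu_1|>\mu_2$.
\end{prop}
\begin{proof}
  We work in the variable $z$. Apply Proposition~\ref{prop:perron} to $\cL$,
  acting on the elements of $\cH_R$ which are real on $I$, with $\rho$ the
  spectral radius. Equation~\eqref{eq:iterates} holds because the non-zero
  eigenvalues are real and semisimple. We find that $\lambda_0$ is simple and
  strictly dominant, and that $\psi=\lim\lambda_0^{-k}\cL^k1$ is an eigenfunction
  which is positive on $I$.

  Each $\cL^k1$ is a sum of terms $(cz+d)^{-2s}$ with $c\geq0$ and $d>0$. Sums
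  and limits of log-convex functions are log-convex. Hence
  $\Psi(t)=t^{-2s}\psi(1/t)$ is log-convex on $[a,\infty)$. For $z\in I$ put
  \begin{equation}
    p_b(z)=\frac{\Psi(b+z)}{\lambda_0\psi(z)},\qquad
    r_b(z)=\frac{\Psi'(b+z)}{\Psi(b+z)}.
  \end{equation}
  Then $\sum_bp_b=1$, the $r_b$ are bounded and non-decreasing in $b$, and
  $p_b'=p_b(r_b-\sum_{b'}p_{b'}r_{b'})$.

  On the space of functions $(f/\psi)'$, with $f\in\cH_R$ real on $I$, define
  $V((f/\psi)')=-(\cL f/\psi)'$. This is a copy of $-\cL$ modulo the line spanned
  by $\psi$. The space contains $1$, which comes from $f=z\psi$. With $F=f/\psi$
  we have $\cL f/\psi=\lambda_0\sum_bp_b\,F\circ\phi_b$, so
  \begin{equation}
    \frac{VF'}{\lambda_0}=\sum_b\frac{p_b\,F'\circ\phi_b}{(b+z)^2}
    +\sum_{b<b'}p_bp_{b'}(r_{b'}-r_b)(F\circ\phi_b-F\circ\phi_{b'}).
  \end{equation}
  If $F'\geq0$, every term is non-negative. So Proposition~\ref{prop:perron}
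  applies to $V$ with $\rho=\max(|\lambda_1|,\lambda_2)$;
  Equation~\eqref{eq:iterates} follows from the spectral decomposition of $\cL$
  applied to $z\psi$. As $-\lambda_2$ is an eigenvalue of $V$, we conclude that
  $\lambda_2\neq\rho$.
\end{proof}

\section{Proof of the main Theorem for real \texorpdfstring{$s$}{s}}

If $\cA=\{a\}$, then $MD=D$ and Theorem~\ref{thm:real} is clear. Otherwise,
Propositions~\ref{prop:jacobi} and~\ref{prop:positivity}, with
\eqref{eq:lower}, give \eqref{eq:enclosure}. In particular
$|\mu_n|\geq q^n>|\mu_{n+1}|$ for $n\geq2$. Proposition~\ref{prop:three} supplies
the two remaining inequalities of \eqref{eq:alt}. The eigenvalues were listed
with their algebraic multiplicities, so they are all simple. This proves
Theorem~\ref{thm:real}.

\part{Complex parameter: concentration and the modal expansion}

In this Part $\cA$ and $s$ are as in Theorem~\ref{thm:complex}. Thus
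$j+\nu\neq0$ and $\pi_j\neq0$ for all $j\geq0$. We fix $u=\delta/\sigma$ and
write $T=T^u$ and $\beta=\beta_u$. We also fix an integer $N>|\nu|+5$.

\section{Regular solutions of the three-term equation}

Formally $M=(1-T)^{-1}$, and the eigenvalue equation reads $\mu(1-T)g=Dg$. As
$1-T$ has a kernel, we need a condition which selects the right solutions.

Let $S^t$ be the operator \eqref{eq:T} with $t$ in place of $u$ and the exponent
$2s$ replaced by $\nu$. Define
\begin{equation}
  F=\int_0^uS^t\,\rd t,\qquad Gg=F\bigl((1-w)g\bigr),\qquad
  (Ah)_j=(j+\nu)h_j-(j+1)h_{j+1}.
\end{equation}
In the variable $x$ these are an averaging and a derivative:
\begin{equation}\label{eq:GA}
  x^{-\nu}(Gg)(w)=\int_x^{x+u}t^{-2s}g(1-t^{-1})\,\rd t,\qquad
  x^{-2s}(Ah)(w)=-\frac{\rd}{\rd x}\bigl(x^{-\nu}h(w)\bigr).
\end{equation}
Hence $AG=1-T$.

We call a sequence $g$ \emph{regular} if it has polynomial growth and
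$(Gg)_j=O(j^{-N})$. The operator $F$ preserves holomorphy near the closed unit
disk. So if the coefficients of $(1-w)g$ decay geometrically, so do those of
$Gg$, and $g$ is regular.

The kernel of $A$ is spanned by $(1-w)^{-\nu}$, whose coefficients have exact
order $j^{\Re\nu-1}$. So $A$ is injective on sequences which are $O(j^{-N})$. On
such sequences it has the right inverse $(U\psi)_j=\sum_{l\geq j}U_{jl}\psi_l$,
where
\begin{equation}\label{eq:U}
  U_{jl}=\frac1{l+\nu}\prod_{i=j}^{l-1}\frac{i+1}{i+\nu},\qquad
  |U_{jl}|\leq\frac{C}{j+1}\Bigl(\frac{l+1}{j+1}\Bigr)^{|\nu|}.
\end{equation}
The operator $U$ preserves both the bound $O(j^{-N})$ and geometric decay.

\begin{prop}\label{prop:regular}
  If $g$ is regular and $\mu(1-T)g=Dg$, then $MDg=\mu g$. Moreover $MD$ has dense
  range in $\cH_R$.
\end{prop}
\begin{proof}
  Let $h$ have geometrically decaying coefficients. For $\Re s>\frac12$,
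  Equation~\eqref{eq:GA} shows that $x^{-\nu}GMh$ and $x^{-\nu}Uh$ both equal
  $\int_x^\infty t^{-2s}h(1-t^{-1})\,\rd t$. So $GMh=Uh$, and this persists under
  continuation in $s$.

  Take $h=Dg$. Injectivity of $A$ gives $\mu Gg=Uh$, so $G(\mu g-Mh)=0$. By
  \eqref{eq:GA}, the function $x^{-2s}(\mu g-Mh)$ is $u$-periodic in $x$, with
  mean zero. It has polynomial growth on the strip $1\leq\Re x\leq1+u$. For $Mh$
  this was noted in Section~\ref{sec:notation}, and for $g$ it follows from
  $1-|w|^2=(2\Re x-1)/|x|^2$. The function thus extends to a periodic entire
  function of polynomial growth. It is constant, hence zero.

  For a polynomial $P$ we have $M(1-T)P=P$, by telescoping and continuation.
  Now $(1-T)P$ is a limit of polynomials in some $\cH_{R'}$ with $R'>1$, and $D$
  maps the polynomials onto themselves. So $P$ is in the closure of the range of
  $MD$.
\end{proof}

\section{The half-line problem}

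For a large integer $n$ and a sequence $\psi$, put
\begin{equation}
  \omega_j=1+\frac{j-n}{\sqrt n}\quad(j\geq n),\qquad
  \|\psi\|_n=\sqrt n\,\sup_{j\geq n}\omega_j^N|\psi_j|.
\end{equation}
Note that $j\leq n\omega_j$, and that $l/j\leq\omega_l/\omega_j$ for
$l\geq j\geq n$.

\begin{prop}\label{prop:halfline}
  For all large $n$ there is a linear map $\cR=\cR_n$, defined on the sequences
  $(\psi_j)_{j\geq n}$ with $\|\psi\|_n<\infty$, with the following properties.
  \begin{enumerate}
  \item[(i)] The sequence $h=\cR\psi$ is regular, vanishes for $j<n$, and
    satisfies $((1-T)h)_j=\psi_j$ for $j\geq n$.
  \item[(ii)] If $h$ vanishes for $j<n$ and the coefficients of $(1-w)h$ decay
    geometrically, then $\cR(1-T)h=h$.
  \item[(iii)] If $\|\alpha\|_n<\infty$, then
    $\bigl|\sum_j\alpha_j(\cR\psi)_j\bigr|\leq Cn^{-1/2}\|\alpha\|_n\|\psi\|_n$.
  \end{enumerate}
\end{prop}
\begin{proof}
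  We first show that $F$ is coercive on high indices. Use
  Section~\ref{sec:laguerre} with the parameter $\frac12$. The transform
  \eqref{eq:laplace} is then unitary onto $\ell^2$, and the semigroup
  \eqref{eq:T} with that parameter is $e^{-tJ}$, where $J\geq0$ is self-adjoint
  and has the polynomials as a core. Let $\cY$ be the form domain of $J$, with
  \begin{equation}
    \|\chi\|_{\cY}^2=\sum_{j\geq0}|\chi_j|^2+\sum_{j\geq1}j|\chi_j-\chi_{j-1}|^2.
  \end{equation}
  Its dual $\cX\supset\ell^2$ is a space of sequences which are $O(\sqrt j)$. By
  the spectral theorem, $F_0=\int_0^ue^{-tJ}\rd t$ is bounded from $\cX$ to
  $\cY$, and $\la f,F_0f\ra\geq c\|f\|_{\cX}^2$.

  We have $S^t=(1+t(1-w))^{1-\nu}e^{-tJ}$. This is a strongly continuous
  semigroup on $\ell^2$ with generator $-J+(1-\nu)\Delta$, where $\Delta$ is the
  bounded operator of multiplication by $1-w$. Duhamel's formula gives
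  \begin{equation}\label{eq:duhamel}
    F-F_0=(1-\nu)\iint_{t,t'>0,\ t+t'<u}e^{-tJ}\Delta S^{t'}\,\rd t\,\rd t'.
  \end{equation}
  The norms of $S^{t'}:\cX\to\ell^2$ and $e^{-tJ}:\ell^2\to\cY$ are
  $O(t'^{-1/2})$ and $O(t^{-1/2})$. So the integral converges in the norm of
  operators from $\cX$ to $\cY$. The map $\Delta:\ell^2\to\cX$ is compact, since
  its adjoint $\chi\mapsto(\chi_j-\chi_{j+1})_j$ is compact from $\cY$ to
  $\ell^2$. As $e^{-tJ}$ maps $\cX$ boundedly to $\cY$, the integrand is compact.
  Therefore $F-F_0:\cX\to\cY$ is compact. Convergence in $\cX$ implies locally
  uniform convergence in the disk, so this extension of $F$ agrees with its action
  on power series.

  The subspaces $\cX_n=\{f\in\cX:f_j=0\text{ for }j<n\}$ decrease to $\{0\}$.
  So the norm of $F-F_0$ on $\cX_n$ tends to zero, and $F$ is coercive on $\cX_n$
  for large $n$, uniformly. By the Lax--Milgram theorem, for each $\chi\in\cY$
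  there is a unique $f\in\cX_n$ with $(Ff)_j=\chi_j$ for all $j\geq n$, and
  $\|f\|_{\cX}\leq C\|\chi\|_{\cY}$.

  Next, suppose that a sequence $\chi$, given for $j\geq n$, satisfies
  \begin{equation}\label{eq:profile}
    |\chi_j|+\sqrt n\,|\chi_j-\chi_{j+1}|\leq H\omega_j^{1-N}.
  \end{equation}
  Extend it by zero for $j\leq n-\lfloor\sqrt n\rfloor$ and linearly in between.
  Using $j\leq n\omega_j$, we find $\|\chi\|_{\cY}\leq CHn^{1/4}$.

  Take $\chi_j=(U\psi)_j$ for $j\geq n$. By \eqref{eq:U} and
  $l/j\leq\omega_l/\omega_j$, we have
  $|\chi_j|\leq Cj^{-1}\omega_j^{1-N}\|\psi\|_n$. Also
  $(j+1)(\chi_j-\chi_{j+1})=\psi_j+(1-\nu)\chi_j$. So \eqref{eq:profile} holds
  with $H=C\|\psi\|_n/n$. The corresponding $f$ satisfies
  $\|f\|_{\cX}\leq Cn^{-3/4}\|\psi\|_n$, and we define $\cR\psi=f/(1-w)$.

  Then $(G\cR\psi)_j=(U\psi)_j$ for $j\geq n$, which gives (i). In the situation
  of (ii) we have $Gh=U(1-T)h$ and $(1-w)h\in\cX_n$, so (ii) follows from the
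  uniqueness of $f$. Finally $\sum_j\alpha_j(\cR\psi)_j=\sum_if_i\chi'_i$ with
  $\chi'_i=\sum_{j\geq i}\alpha_j$. The sequence $\chi'$ satisfies
  \eqref{eq:profile} with $H=C\|\alpha\|_n$, which gives (iii).
\end{proof}

\section{Matrix estimates}

Let $T_{jk}$ be the coefficient of $w^j$ in $Tw^k$. We have
\begin{equation}\label{eq:betaw}
  \frac{\beta(w)}w=1+\frac{u(1-w)^2}{w(1+u(1-w))},
\end{equation}
and $|\beta|<1$ on the unit circle except at $w=1$. Expanding near $1$ and using
compactness elsewhere, we find $r_0>0$ such that $\Re(1+u(1-w))\geq\frac12$ and
\begin{equation}\label{eq:gauss}
  |\beta(w)/w|\leq e^{Cr^2-c\theta^2}\qquad
  (w=e^{r+i\theta},\ |r|\leq r_0,\ |\theta|\leq\pi).
\end{equation}
Cauchy's formula on the circles $r=\pm r_0/\sqrt{k+1}$ gives
\begin{equation}\label{eq:Tjk}
  |T_{jk}|\leq\frac{C}{\sqrt{k+1}}\exp\Bigl(-\frac{c|j-k|}{\sqrt{k+1}}\Bigr).
\end{equation}
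A first difference in $j$ or in $k$ multiplies the integrand by $w^{-1}-1$ or by
$\beta(w)-1$, both of which are $O(|r|+|\theta|)$. So these differences obey
\eqref{eq:Tjk} with an extra factor $(k+1)^{-1/2}$.

Write $[j]=1+|j-n|$. We have $[k]^{-1}\leq(k+1)/n\leq2[k]$. Hence
\eqref{eq:Tjk} gives, for an entry and for a column,
\begin{equation}\label{eq:column}
  |T_{jk}|\leq Cn^{-1/2}[k]^{2N},\qquad \|(T_{lk})_l\|_n\leq C[k]^{2N}.
\end{equation}
For $l\geq n$ we also have
\begin{equation}
  c\sqrt{\omega_l}\leq1+\frac{l-n}{\sqrt{l+1}}
  \leq[j]\Bigl(1+\frac{|l-j|}{\sqrt{l+1}}\Bigr),
\end{equation}
so that, for a row,
\begin{equation}\label{eq:row}
  \|(T_{jl})_l\|_n\leq C[j]^{2N}.
\end{equation}
The bounds \eqref{eq:column} and \eqref{eq:row} gain a factor $n^{-1/2}$ when we
take a first difference in $j$ or $k$.

Define a matrix $X$, depending on $n$, by
\begin{equation}
  X_{jk}=\bigl(T(w^k+\cR Tw^k)\bigr)_j.
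\end{equation}
Put $B=2N+1$. Proposition~\ref{prop:halfline}(iii) and the preceding bounds give
\begin{equation}\label{eq:X}
  |X_{jk}|\leq Cn^{-1/2}[j]^B[k]^B,\qquad
  |X_{jk}-X_{nn}|\leq Cn^{-1}[j]^B[k]^B,
\end{equation}
the second by summing first differences.

\section{Concentration of the eigenfunctions}

\begin{prop}\label{prop:modes}
  For all large $n$, the operator $MD$ has an eigenfunction $g$ with eigenvalue
  $(-q)^n(1+\eta)$, where $\eta=X_{nn}+O(n^{-3/2})$. It satisfies $g_n=1+\eta$
  and
  \begin{equation}\label{eq:conc}
    |g_j|\leq Cn^{-1/2}[j]^Bq^{n-j}\quad(j<n),\qquad
    |g_j|\leq Cn^{-1/2}[j]^B\quad(j>n).
  \end{equation}
\end{prop}
\begin{proof}
  For $|\eta|\leq\frac14$, put $\mu=(-q)^n(1+\eta)$ and
  \begin{equation}
    V_j(\eta)=\frac{\mu}{\mu-(-q)^j}\quad(j<n),\qquad
    V_j(\eta)=\frac{(-q)^j}{\mu-(-q)^j}\quad(j>n).
  \end{equation}
  Both $V_j$ and $V_j'$ are $O(q^{|j-n|})$. Let $y$ be a sequence with
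  $\sup_j|y_j|[j]^{-B}\leq\frac14$. Define $d=d(y)$ by $d_n=1$ and
  $d_j=V_j(y_n)y_j$ for $j\neq n$. By \eqref{eq:X}, the map $y\mapsto Xd(y)$ has
  size and Lipschitz constant $O(n^{-1/2})$ on this ball. For large $n$ it
  therefore has a fixed point $y$, and $y_j=O(n^{-1/2}[j]^B)$.

  Put $\eta=y_n$ and $g=d+\cR Td$. The sequence $d$ decays geometrically, so $g$
  is regular, and $Tg=Xd=y$. By Proposition~\ref{prop:halfline}(i),
  \begin{equation}
    g_j=d_j\quad(j<n),\qquad g_j=d_j+y_j\quad(j\geq n).
  \end{equation}
  This gives \eqref{eq:conc} and $g_n=1+\eta$. In each of the cases $j<n$, $j=n$
  and $j>n$, the definition of $d_j$ now yields $\mu(g_j-y_j)=(-q)^jg_j$. That
  is, $\mu(1-T)g=Dg$, and Proposition~\ref{prop:regular} applies.

  From $y=Xd$ and \eqref{eq:X} we get $y_j=X_{nn}+O(n^{-1}[j]^B)$. Substituting
  once more,
  \begin{equation}
    \eta=X_{nn}+X_{nn}^2\sum_{j\neq n}V_j(0)+O(n^{-3/2}).
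  \end{equation}
  But $V_{n-i}(0)=-V_{n+i}(0)$ for $1\leq i\leq n$, so the sum is $O(q^n)$.
\end{proof}

\section{Wiener--Hopf evaluation of the diagonal term}

\begin{prop}\label{prop:WH}
  As $n\to\infty$,
  \begin{equation}
    1+X_{nn}=\exp\Bigl(\frac{\zeta(\frac32)}{2\sqrt{\pi un}}
    +\frac{\frac34-s}{n}\Bigr)+O(n^{-3/2}).
  \end{equation}
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:halfline}(ii), $\cR w^n=w^n+\cR Tw^n$. By (i), we then
  have $1+X_{nn}=(\cR w^n)_n$. We shall approximate $\cR w^n$. For any $v$,
  \begin{equation}
    T(w^nv)=w^n\,\widetilde\tau\cdot(v\circ\beta),\qquad
    \widetilde\tau(w)=\Bigl(\frac{\beta(w)}w\Bigr)^n(1+u(1-w))^{-2s}.
  \end{equation}
  We compare this with multiplication by
  \begin{equation}
    \tau(w)=\exp\bigl(\Omega^2(w-2+w^{-1})\bigr),\qquad\Omega=\sqrt{un}.
  \end{equation}
  As before, $w=e^{r+i\theta}$ with $|\theta|\leq\pi$.

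  \emph{Step 1: factorization.} In terms of modified Bessel functions, the
  Fourier coefficients of $-\log(1-\tau)=\sum_{k\geq1}\tau^k/k$ on the unit
  circle are $c_i=\sum_{k\geq1}k^{-1}e^{-2k\Omega^2}I_i(2k\Omega^2)$. Since
  $e^{-t}I_0(t)=(2\pi t)^{-1/2}(1+O(1/t))$,
  \begin{equation}\label{eq:c0}
    0\leq c_i\leq c_0=\frac{\zeta(\frac32)}{2\sqrt\pi\,\Omega}+O(n^{-3/2}).
  \end{equation}
  Let $v(w)=\exp(\sum_{i\geq0}c_iw^i)$. Its coefficients $v_i$ are non-negative,
  and
  \begin{equation}\label{eq:logv}
    |\log v(w)|\leq\frac{c_0}{1-|w|}\qquad(|w|<1).
  \end{equation}

  Write $\tau=e^{Z^2}$ with $Z=\Omega(w^{1/2}-w^{-1/2})$. On the annulus
  $|r|\leq1/\Omega$ we have $|\Re Z|\leq1.1$ for large $n$, whereas the non-zero
  roots of $e^{Z^2}=1$ have $|\Re Z|\geq\sqrt\pi$. So $(1-\tau)/(2-w-w^{-1})$ has
  no zero on this annulus. It is positive on the unit circle, so it has a
  holomorphic logarithm. Splitting the Laurent series of this logarithm, we see
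  that $(1-w)v$ is holomorphic and zero-free on $|w|\leq e^{1/\Omega}$, and that
  \begin{equation}\label{eq:WH}
    v(w)v(1/w)(1-\tau(w))=e^{c_0}\qquad(|r|\leq1/\Omega).
  \end{equation}

  On the circle $r=1/\Omega$ we have $|Z|\geq1$, so $|1-\tau|\asymp1$. Then
  \eqref{eq:logv} and \eqref{eq:WH} give $|v|\asymp1$ there. Apply the maximum
  principle to $v(w)(1-w)/(e^{2/\Omega}-w)$ and to its reciprocal, and then
  Cauchy's estimates. For each fixed $c>0$ this yields
  \begin{equation}\label{eq:vbounds}
    |v|\asymp1,\quad v'=O(\Omega),\quad v''=O(\Omega^2)\qquad
    \bigl(|w|\leq e^{3/(4\Omega)},\ |1-w|\geq c/\Omega\bigr).
  \end{equation}

  \emph{Step 2: the residual.} Let $E=\widetilde\tau\cdot(v\circ\beta)-\tau v$.
  On the annulus $|r|\leq1/(2\Omega)$ we have $|\beta|\leq e^{3/(4\Omega)}$ by
  \eqref{eq:gauss}. The simple poles of the two terms at $w=1$ cancel, because
  $\beta'(1)=\widetilde\tau(1)=\tau(1)=1$. So $E$ is holomorphic on this annulus.
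  Let $E_i$ be its Laurent coefficients, and put $\rho_{n+i}=E_i$ for $i\geq0$.
  By \eqref{eq:WH}, $(1-\tau)v=e^{c_0}/v(1/w)$ is $1$ plus negative powers of
  $w$. Hence $g^0=w^nv$ satisfies
  \begin{equation}\label{eq:residual}
    \bigl((1-T)g^0\bigr)_j=\delta_{jn}-\rho_j\qquad(j\geq n).
  \end{equation}
  By Proposition~\ref{prop:halfline}(ii), $g^0=\cR w^n-\cR\rho$, and so
  \begin{equation}\label{eq:Xrho}
    1+X_{nn}=e^{c_0}+(\cR\rho)_n.
  \end{equation}

  Let $\cC$ be the circle $r=1/(2\Omega)$, and put $Y=(w-w^{-1})/2$ and
  $\Phi=wv'/v$. On the arc $|\theta|\leq n^{-2/5}$ of $\cC$, Taylor's formula
  with \eqref{eq:betaw} and \eqref{eq:vbounds} gives
  \begin{align}
    \widetilde\tau/\tau&=1+u\Omega^2Y^3+2suY+O(n^{-1}|\Omega Y|^6),\\
    (v\circ\beta)/v&=1+uY^2\Phi+O(n^{-1}|\Omega Y|^4).
  \end{align}
  Here we used $|\Omega Y|\geq c$. On all of $\cC$, both $\tau$ and
  $\widetilde\tau$ are $O(e^{-cn\theta^2})$, and $v$ and $v\circ\beta$ are
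  bounded. It follows that on all of $\cC$
  \begin{equation}\label{eq:E}
    E=u\tau v\,(\Omega^2Y^3+2sY+Y^2\Phi)+O(n^{-1}e^{-cn\theta^2}).
  \end{equation}
  In particular $E=O(n^{-1/2}e^{-cn\theta^2})$. Thus
  $E_i=O(n^{-1}e^{-i/(2\Omega)})$ and $\|\rho\|_n=O(n^{-1/2})$.

  \emph{Step 3: duality.} The generating function
  \begin{equation}
    \sum_{j,k}T_{jk}\pi_k\,w^jw'^k=\bigl(1-ww'+u(1-w)(1-w')\bigr)^{-2s}
  \end{equation}
  is symmetric, so $T_{jk}/\pi_j=T_{kj}/\pi_k$. Let $h$ be regular. Summation by
  parts, with $AG=1-T$ and $j\pi_j=(j+\nu)\pi_{j-1}$, gives
  \begin{equation}
    \sum_j\frac{g^0_j}{\pi_j}\bigl((1-T)h\bigr)_j
    =\sum_j\frac{(j+\nu)(g_j^0-g^0_{j-1})}{\pi_j}\,(Gh)_j.
  \end{equation}
  The differences $g^0_j-g^0_{j-1}$ decay geometrically. So the right-hand side
  is continuous in $h$ for locally uniform convergence in the disk, and may be
  computed monomial by monomial. The symmetry of $T$ then gives
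  \begin{equation}
    \sum_j\frac{g^0_j}{\pi_j}\bigl((1-T)h\bigr)_j
    =\sum_j\frac{h_j}{\pi_j}\bigl((1-T)g^0\bigr)_j.
  \end{equation}
  Take $h=\cR\rho$ and use \eqref{eq:residual}:
  \begin{equation}
    (\cR\rho)_n=\sum_{i\geq0}\frac{\pi_n}{\pi_{n+i}}v_iE_i
    +\sum_{j\geq n}\frac{\pi_n}{\pi_j}\rho_j(\cR\rho)_j.
  \end{equation}
  We have $\pi_n/\pi_j=1+O(n^{-1/2}\omega_j^{|\nu|+1})$. By
  Proposition~\ref{prop:halfline}(iii) and the exponential decay of $E_i$, the
  second sum is $O(n^{-3/2})$. Also $\sum_iv_ie^{-i/(4\Omega)}=O(1)$ by
  \eqref{eq:logv}, so replacing $\pi_n/\pi_{n+i}$ by $1$ in the first sum costs
  $O(n^{-3/2})$.

  Write $\la\varphi\ra$ for the mean value of $\varphi$ on $\cC$, and put
  $P=\tau/(1-\tau)$. Then $\sum_{i\geq0}v_iE_i=\la v(1/w)E\ra$. Equations
  \eqref{eq:WH} and \eqref{eq:E} give
  \begin{equation}\label{eq:Rrho}
    (\cR\rho)_n=ue^{c_0}\bigl\la P\,(\Omega^2Y^3+2sY+Y^2\Phi)\bigr\ra+O(n^{-3/2}).
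  \end{equation}

  \emph{Step 4: residues.} Suppose that $\varphi(1/w)=-\varphi(w)$, and that
  $w=1$ is the only possible pole of $\varphi$ in $|r|\leq1/(2\Omega)$. Then
  $\la\varphi\ra$ is half the residue of $\varphi\,\rd w/w$ at $1$. Near that
  point $P=-(\Omega Y)^{-2}+O(1)$ and $\Phi=-1/Y+O(1)$. Hence
  \begin{equation}
    \la Y^3P\ra=0,\qquad\la YP\ra=-\frac1{2\Omega^2},\qquad
    \la Y\Phi(w)\Phi(1/w)\ra=-\frac12.
  \end{equation}
  As $\Phi(0)=0$, the only pole of $Y\Phi^2/w$ inside $\cC$ is at $1$, and
  $\la Y\Phi^2\ra=1$. The logarithmic derivative of \eqref{eq:WH} reads
  $\Phi(w)-\Phi(1/w)=2\Omega^2YP$. Therefore
  \begin{equation}
    \la Y^2P\Phi\ra=\frac1{2\Omega^2}\Bigl(1+\frac12\Bigr)=\frac3{4\Omega^2}.
  \end{equation}
  Since $\Omega^2=un$, Equation~\eqref{eq:Rrho} becomes
  $(\cR\rho)_n=e^{c_0}(\frac34-s)/n+O(n^{-3/2})$. We conclude by \eqref{eq:c0}
  and \eqref{eq:Xrho}.
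\end{proof}

\section{Proof of the main Theorem for complex \texorpdfstring{$s$}{s}}

Fix $R\in(q,1)$ and choose $\vartheta$ with $\max(R,q/R)<\vartheta<1$. Let $g$ be
the eigenfunction of Proposition~\ref{prop:modes}. By \eqref{eq:conc},
\begin{equation}
  \frac{g}{R^ng_n}=e_n+\sum_{j\neq n}p_{jn}e_j,\qquad
  |p_{jn}|\leq Cn^{-1/2}\vartheta^{|j-n|}.
\end{equation}
Its eigenvalue is $(-q)^n(1+O(n^{-1/2}))$, so the moduli of these eigenvalues
eventually decrease strictly. The operator $MD$ is compact, and has dense range
by Proposition~\ref{prop:regular}. Proposition~\ref{prop:riesz} therefore
provides a Riesz basis of root functions in $\cH_R$, and shows that for large $n$
\begin{equation}
  \lambda_n=\xi^{2s}(-q)^n\bigl(1+X_{nn}+O(n^{-3/2})\bigr).
\end{equation}
Proposition~\ref{prop:WH}, with $u=\delta/\sqrt{a^2+4}$, turns this into
\eqref{eq:asymp}. This proves Theorem~\ref{thm:complex}.

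\end{document}
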